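\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hk}{\mathcal{H}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Counting projections with a given ramification divisor}
\author{Claude}
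\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Our subject is the problem of recovering a linear projection of a rational normal scroll from its ramification divisor. Two known facts frame it:
\begin{enumerate}
\item[(I)] (Goldberg \cite{Gol}) Up to automorphisms of the target, there are $\frac1d\binom{2d-2}{d-1}$ maps $\P^1\to\P^1$ of degree $d$ ramified at $2d-2$ given general points.
\item[(II)] (Deopurkar, Duryev and Patel \cite{DDP}) In every dimension $r\geq 4$ there are smooth scrolls whose general projection to $\P^r$ can be deformed without moving its ramification divisor.
\end{enumerate}

Here is the setting. Let $E$ be an ample vector bundle of rank $r$ and degree $d$ on $\P^1$, and let $X\subset\P^{d+r-1}$ be the corresponding scroll. A general $(r+1)$-dimensional space of linear forms defines a finite map $X\to\P^r$. Taking its ramification divisor gives the {\sl projection-ramification map}
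\[
\rho_E:\Gr(r+1,H^0(E))\dashrightarrow |K_X\otimes\O_X(r+1)|.
\]
Source and target both have dimension $(r+1)(d-1)$. For the {\sl generic} scroll, meaning that the degrees of the summands of $E$ differ by at most one, we write $\rho_{r,d}$. Whether $\rho_E$ is dominant is an instance of the {\sl maximal variation} problem of Flenner and Manaresi \cite{FM}. The problems of deciding this for scrolls and of finding $\deg\rho_E$ are posed in \cite[Section 1]{DDP}.

That paper proves that $\rho_{r,d}$ is dominant when $r\leq3$, and when $d-1$ lies in the semigroup generated by $r-1$ and $2r-1$, which includes all $d>(r-1)(2r-1)$. It also finds the degree in several special cases. In dimension three and higher, all the degrees obtained there are $0$ or $1$.

We solve both problems for the generic scroll of every dimension and degree. Theorem~\ref{thm:degree} says that {\sl $\deg\rho_{r,d}$ is the number of standard Young tableaux $T$ of rectangular shape, with $r+1$ rows and $d-1$ columns, whose entries satisfy}
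\begin{equation}\label{eq:residue}
T(i,j)\equiv j-i+1 \pmod r .
\end{equation}
For instance, the generic quintic threefold scroll has three projections with a given general ramification divisor, because the tableaux are
\[
\begin{smallmatrix}1&2&9&10\\3&4&11&12\\5&6&13&14\\7&8&15&16\end{smallmatrix}
\qquad\qquad
\begin{smallmatrix}1&2&6&10\\3&4&8&12\\5&9&13&14\\7&11&15&16\end{smallmatrix}
\qquad\qquad
\begin{smallmatrix}1&2&6&7\\3&4&8&12\\5&9&13&14\\10&11&15&16\end{smallmatrix}
\]
For suitable real divisors all the projections are real (Corollary~\ref{cor:real}). Theorem~\ref{thm:golden} says that, {\sl for $r\geq2$, the map $\rho_{r,d}$ is dominant if and only if}
\[
\frac{d-1}{r-1}>\frac{1+\sqrt5}{2}
\qquad\text{or}\qquad
\frac{d-1}{r-1}\in\Big\{1,\ \frac32,\ \frac85,\ \frac{21}{13},\ \frac{55}{34},\ \dots\Big\}.
\]
In dimension $101$, for example, maximal variation holds exactly for $d=101,151,161$ and $d\geq163$.

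When $r=1$ the map $\rho_{r,d}$ is the Wronski map. It is regular, so its degree is that of the Grassmannian. For $r\geq2$ it is undefined at every subspace which generates a subsheaf of $E$ of rank less than $r$, and this large base locus is the obstacle. We degenerate the divisor one coefficient at a time, as Eremenko and Gabrielov \cite{EG} did for the Wronski map, and must show that no solution falls into the base locus along the way. To this end we attach to each solution a system of differential equations whose coefficients are polynomials in the coefficients of the divisor and in the {\sl logarithmic} derivatives of a single determinant (Proposition~\ref{prop:key}). Logarithmic derivatives stay bounded in our degeneration. Hence the system has a limit, and so does the solution.

The criterion for dominance needs a separate argument, which identifies $\rho_E$ with the gradient map of a block Hankel determinant and studies its Hessian. We do not settle either problem for all non-generic scrolls. The final section discusses these and gives a short program for the degrees.

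\section{Preliminaries}

\subsection{Conventions}
We work over $\C$, with $r\geq1$ and $d\geq\max(r,2)$. A rational map which is not dominant has degree $0$. We write $S_j$ for the space of polynomials in $y$ of degree at most $j$, and a prime denotes $d/dy$. If $g$ is a Laurent series in $y^{-1}$, possibly with matrix coefficients, then $g_+$ is its polynomial part, $g_-=g-g_+$, and $\res g$ is the coefficient of $y^{-1}$. Rational functions are always expanded at $y=\infty$.

Let $M=\C[y]^r$, a space of column vectors, with standard basis $e_1,\dots,e_r$ over $\C[y]$. For $E=\bigoplus\O(d_i)$ we identify $H^0(E(j))$ with $\bigoplus S_{d_i+j}\,e_i\subset M$. We keep the same notation after extending scalars.

\subsection{The ramification divisor in coordinates}
Given $f_0,\dots,f_r\in M$, let $\psi$ be the $r\times(r+1)$ matrix with these columns. Let $\phi=(\phi_0,\dots,\phi_r)^t$ be its vector of signed maximal minors, so that $\det\binom{\ell}{\psi}=\ell\phi$ for each row vector $\ell$. Then $\psi\phi=0$, and we put
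\[
s=s(f_0,\dots,f_r)=\psi\phi'=-\psi'\phi\in M .
\]
The $i$-th entry of $s$ is $-\det\binom{\psi_i'}{\psi}$, where $\psi_i$ is the $i$-th row of $\psi$. Thus $s$ is multilinear and alternating in the $f_j$. Up to a scalar it depends only on their span $W$, and we also write $s(W)$.

If $W\subset H^0(E)$ and $z=(z_1,\dots,z_r)$ are homogeneous coordinates on the rulings, then the projection defined by $W$ is $(y,z)\mapsto z\psi(y)$. Its Jacobian is $\det\binom{z\psi'}{\psi}=-zs$. So $\rho_E$ is the map
\[
W\longmapsto[s(W)]\in\P H^0(E(d-2)).
\]

\subsection{Weights and Schubert cells}
For $p=rk+i$ with $k\in\Z$ and $0\leq i<r$, put $u_p=y^ke_{i+1}$. The {\sl weight} of a nonzero vector of Laurent series is the largest $p$ for which $u_p$ occurs in it. The vector is {\sl monic} if this coefficient is $1$. Let $M_{\leq N}=\langle u_0,\dots,u_N\rangle$. For the generic scroll, with $d_1\geq\dots\geq d_r$, we have
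\begin{equation}\label{eq:generic}
H^0(E)=M_{\leq d+r-1},\qquad H^0(E(d-2))=M_{\leq(r+1)(d-1)}.
\end{equation}

For a set $b=\{b_0,\dots,b_r\}$ of $r+1$ non-negative integers put $|b|=\sum b_j-\binom{r+1}{2}$. The Schubert cell $C_b$ consists of the subspaces of $M$ having a monic basis of weights $b_0,\dots,b_r$. It is an affine space of dimension $|b|$. Its closure $X_b$ is the union of the cells $C_a$ with $a\leq b$, where sorted sets are compared termwise. The Pl\"ucker coordinate $p_a$ vanishes on $X_b$ unless $a\leq b$. We write $a\lessdot b$ if $a\leq b$ and $|a|=|b|-1$, that is, if $a$ arises by lowering one element of $b$ by one.

\begin{definition}
The set $b$ is \textbf{full} if it meets every residue class modulo $r$.
\end{definition}

A full set meets exactly one class twice. Summing its elements shows that this is the class of $|b|$.

\begin{lemma}\label{lem:monomial}
We have $s(u_{b_0},\dots,u_{b_r})=\kappa_b\,u_{|b|}$ for an integer $\kappa_b$, which is nonzero if and only if $b$ is full.
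\end{lemma}

\begin{proof}
If $b$ is not full, then $\psi$ has a zero row and $s=0$. Otherwise put $k_j=\lfloor b_j/r\rfloor$ and renumber so that $b_0\equiv b_1\equiv i$, with $0\leq i<r$. Then $\phi=\pm y^{k_2+\dots+k_r}(y^{k_1},-y^{k_0},0,\dots,0)^t$, whence
\[
s=\pm(k_1-k_0)\,y^{k_0+\dots+k_r-1}e_{i+1}=\pm(k_1-k_0)\,u_{|b|}.\qedhere
\]
\end{proof}

Consequently $s(W)=\sum_a\kappa_a\,p_a(W)\,u_{|a|}$. For $W\in X_b$ this vector lies in $M_{\leq|b|}$, and its coefficient of $u_{|b|}$ is $\kappa_bp_b(W)$. For full $b$ we obtain a rational map
\[
\rho_b:X_b\dashrightarrow\P M_{\leq|b|}
\]
between varieties of dimension $|b|$, regular on $C_b$. By \eqref{eq:generic}, $\rho_{r,d}=\rho_b$ for $b=\{d-1,\dots,d+r-1\}$.

\begin{lemma}\label{lem:etale}
Let $a\lessdot b$ be full. If $\rho_a$ is \'etale at $W_0\in C_a$, then $X_b$ is smooth at $W_0$ and $\rho_b$ is regular and \'etale there.
\end{lemma}

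\begin{proof}
Sort $a$ and $b$ increasingly. A subspace with $p_a\neq0$ has a unique basis $f_j=u_{a_j}+\sum_{p\notin a}x_{jp}u_p$. Since $b_j<a_{j+1}$, it lies in $X_b$ exactly when $x_{jp}=0$ for all $p>b_j$. Hence $X_b\cap\{p_a\neq0\}\cong C_a\times\mathbb A^1$, with last coordinate $p_b/p_a$.

Put $N=|b|$ and write $s=\sum s_pu_p$. Then $s_{N-1}(W_0)\neq0$, so $\rho_b$ is given near $W_0$ by the functions $s_p/s_{N-1}$. Now $s_N/s_{N-1}$ is a unit times $p_b/p_a$, and the remaining functions restrict on $C_a$ to the coordinates of $\rho_a$. So the Jacobian matrix at $W_0$ is block triangular with invertible diagonal blocks.
\end{proof}

\section{Introducing the differential system of a projection}

In this section $b$ is full and $N=|b|$. We number the elements of $b$ so that $b_1,\dots,b_r$ are distinct modulo $r$. Call $W\in C_b$ {\sl unimodular} if $\phi_0,\dots,\phi_r$ have no common root.

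\begin{lemma}\label{lem:unimodular}
A general $W\in C_b$ is unimodular.
\end{lemma}

\begin{proof}
Let each $f_j$ range over all monic vectors of weight $b_j$, and fix $y_0\in\C$. The vectors $f_j(y_0)$ with $b_j<r$ are always independent. Say there are $m$ of them. The other $r+1-m$ vectors $f_j(y_0)$ range freely over $\C^r$. So $\psi(y_0)$ has rank less than $r$ only in codimension at least two. Now let $y_0$ vary.
\end{proof}

Let $\K\supset\C$ be a field and let $W\in C_b(\K)$ be unimodular, with monic basis $f_0,\dots,f_r$ of weights $b_0,\dots,b_r$. Let $\psi_*$ be the square matrix with columns $f_1,\dots,f_r$. The vectors $y^kf_j$, for $k\in\Z$ and $j\geq1$, are monic and realize every integer weight exactly once. We will use three consequences.
\begin{enumerate}
\item[(A)] The weight of $\sum_{j\geq1}q_jf_j$ is the largest of the weights of its terms.
\item[(B)] A matrix over $\K(y)$ which lowers the weights of $f_1,\dots,f_r$ by at least $h$ lowers all weights by at least $h$.
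\item[(C)] The polynomial $\phi_0=\det\psi_*$ has leading coefficient $\pm1$ and degree $\sum_{j\geq1}\lfloor b_j/r\rfloor$. Thus $\phi_0f_0$ has weight $N+r$. By (A) and $\psi\phi=0$, every $\phi_jf_j$ has weight at most $N+r$.
\end{enumerate}

Choose a polynomial row vector $\ell=(\ell_0,\ell_*)$ with $\ell\phi=1$, and put
\[
G=\binom{\ell}{\psi},\qquad \xi=\ell_*\psi_*^{-1}.
\]
Then $\det G=1$. Replacing $\ell$ by $\ell-\xi_+\psi$, we may and do assume that $\xi=\xi_-$. With $\epsilon=(1,0,\dots,0)$ we have
\begin{equation}\label{eq:ell}
\ell=\xi\psi+\epsilon/\phi_0,
\end{equation}
because the two sides agree in the last $r$ columns and have the same product with $\phi$.

\begin{lemma}\label{lem:derivation}
Let $\partial$ be a derivation of the ring $\K[y]$. Put $v=\psi\,\partial\phi$, $A=(\partial\psi_*)\psi_*^{-1}$ and $\beta=\partial\phi_0/\phi_0$. Then
\begin{equation}\label{eq:dpsi}
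\partial\psi=A\psi-v\epsilon/\phi_0 ,
\end{equation}
and
\begin{equation}\label{eq:dG}
(\partial G)G^{-1}=\begin{pmatrix}-\beta-\xi v&\partial\xi+\xi A+\beta\xi+\xi v\xi\\ -v&A+v\xi\end{pmatrix}.
\end{equation}
In particular the entries of this matrix are polynomials.
\end{lemma}

\begin{proof}
The two sides of \eqref{eq:dpsi} agree in the last $r$ columns, and both have product $-v$ with $\phi$. Apply $\partial$ to \eqref{eq:ell}, and substitute $\epsilon/\phi_0=\ell-\xi\psi$ in the result and in \eqref{eq:dpsi}. This gives \eqref{eq:dG}. Finally, $G^{-1}$ is polynomial since $\det G=1$.
\end{proof}

The second part of the next proposition is a formula of the kind familiar for tau functions \cite{JMU}. We prove it directly.

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item The matrix $G$ satisfies
\[
G'=\begin{pmatrix}-(\xi s)_+&(\xi s\xi)_+\\-s&(s\xi)_+\end{pmatrix}G .
\]
\item There is a nonzero $\Phi\in\K$ such that for every derivation $\delta$ of $\K$, extended by $\delta y=0$,
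\[
\res(\xi\,\delta s)=-\delta\Phi/\Phi .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Denote the three quantities in Lemma~\ref{lem:derivation} by $s,A,\beta$ when $\partial=d/dy$, and by $v,B,\gamma$ when $\partial=\delta$. By (B), the matrix $A$ lowers weights by at least $r$ and $B$ lowers them by at least $1$. In particular $A=O(y^{-1})$. Also $\beta$ and $\gamma$ are $O(y^{-1})$, the latter by (C).

(1) Take polynomial parts in \eqref{eq:dG}.

(2) Let $L$ be the space of $q\in\K[y]^{r+1}$ with $r\deg q_j+b_j\leq N$ for all $j$. By (C), the condition for $j=0$ says that $\deg q_0<\deg\phi_0$. We claim that $\psi:L\to M_{\leq N}$ is bijective. It is injective because the kernel of $\psi$ on $\K[y]^{r+1}$ is generated by $\phi$. Given $m\in M_{\leq N}$, put $q=G^{-1}\binom{(\xi m)_+}{m}$. Then $\psi q=m$, and \eqref{eq:ell} gives
\begin{equation}\label{eq:q0}
q_0/\phi_0=-(\xi m)_- .
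\end{equation}
So $\deg q_0<\deg\phi_0$, and then $q\in L$ by (A). This proves the claim. Let $\Phi$ be the determinant of this bijection in the monomial bases.

Now $\delta\Phi/\Phi$ is the trace of the operator $m\mapsto(\delta\psi)q$ on $M_{\leq N}$. By \eqref{eq:dpsi} and \eqref{eq:q0}, and since $(\delta\psi)q$ is polynomial,
\[
(\delta\psi)q=(Bm)_++\big(v(\xi m)_-\big)_+ .
\]
The first term lowers weights and has trace zero. For the second, write $v=\sum v_{k,i}y^ke_i$ and $\xi e_i=\sum_{k\geq0}\xi_{k,i}y^{-k-1}$. The diagonal entry at $m=y^le_i$ is $\sum_{k\geq l}v_{k+1,i}\xi_{k,i}$. This sum vanishes when $y^le_i\notin M_{\leq N}$, because $v=-(\delta\psi)\phi$ has weight at most $N+r$ by (C). We may therefore sum over all $l\geq0$, and obtain
\begin{equation}\label{eq:trace}
\delta\Phi/\Phi=\sum_{k,i}(k+1)\,v_{k+1,i}\,\xi_{k,i}=\res(\xi v').
\end{equation}

It remains to compare $v'$ with $\delta s$. From $s=\psi\phi'$, $v=\psi\,\delta\phi$ and \eqref{eq:dpsi} we get
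\[
\delta s=Bs-\beta v+\psi\,\delta\phi',\qquad v'=Av-\gamma s+\psi\,\delta\phi'.
\]
By \eqref{eq:ell} and (C), $\res(\xi\psi\,\delta\phi')=-\res(\delta\phi_0'/\phi_0)=0$. Since $\tr(s\xi v\xi)=(\xi s)(\xi v)$, it follows that
\begin{align*}
\res(\xi\,\delta s)+\res(\xi v')
={}&\res\tr\big((A+s\xi)(B+v\xi)\big)-\res\big((\beta+\xi s)(\gamma+\xi v)\big)\\
&-\res\tr(AB)+\res(\beta\gamma).
\end{align*}
The first two terms on the right are residues of polynomials, by Lemma~\ref{lem:derivation}. The matrix $AB$ lowers weights by more than $r$, so its diagonal entries are $O(y^{-2})$, as is $\beta\gamma$. All four terms vanish, and \eqref{eq:trace} finishes the proof.
\end{proof}

\section{Enumerative geometry of $\rho_{r,d}$}

\subsection{A degeneration of the divisor}
Let $b$ be full with $N=|b|\geq1$. Let $\Bbbk$ be an algebraic closure of $\C(x_0,\dots,x_{N-2})$. Let $\K$ be the algebraically closed field of Puiseux series in $t$ over $\Bbbk$, and let $R\subset\K$ be its valuation ring. Put
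\[
\sigma_0=u_{N-1}+\sum_{p=0}^{N-2}x_pu_p,\qquad \sigma=\sigma_0+t\,u_N .
\]
These represent geometric generic points of $\P M_{\leq N-1}$ and $\P M_{\leq N}$.

\begin{proposition}\label{prop:limit}
Suppose $W\in C_b(\K)$ and $\rho_b(W)=[\sigma]$. Then the limit $W_0\in X_b(\Bbbk)$ of $W$ at $t=0$ lies in $C_a$ for some full $a\lessdot b$, and $\rho_a(W_0)=[\sigma_0]$.
\end{proposition}

\begin{proof}
The coordinates of $W$ generate a field containing the $N$ independent elements $x_0,\dots,x_{N-2},t$. So $W$ lies over the generic point of $C_b$, and it is unimodular by Lemma~\ref{lem:unimodular}. For a monic basis we have $s=\lambda\sigma$ with $\lambda=\pm\kappa_b/t$. Put $\eta=\lambda\xi$ and $\eta_p=\res(\eta u_p)$.

The derivations $\partial/\partial x_p$ and $t\,\partial/\partial t$ act termwise on Puiseux series and do not lower their order. For each of them, therefore, $\delta\Phi/\Phi\in R$. They send $s$ to $\lambda u_p$ and $-\lambda\sigma_0$ respectively. By Proposition~\ref{prop:key}(2), the elements $\eta_0,\dots,\eta_{N-2}$ and $\eta_{N-1}+\sum x_p\eta_p$ lie in $R$. Hence $\eta_p\in R$ for all $0\leq p<N$.

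Let $\widetilde G=\binom{\lambda\ell}{\psi}$ and $Y=\widetilde G(y)\widetilde G(0)^{-1}$. Then $Y(0)=1$, $\det Y=1$, and by Proposition~\ref{prop:key}(1),
\begin{equation}\label{eq:system}
Y'=\Omega Y,\qquad \Omega=\begin{pmatrix}-(\eta\sigma)_+&(\eta\sigma\eta)_+\\-\sigma&(\sigma\eta)_+\end{pmatrix}.
\end{equation}
The vector $\sigma$ has degree $n=\lfloor N/r\rfloor$ in $y$. So $\Omega$ involves only the coefficients of $y^{-1},\dots,y^{-n}$ in $\eta$, and these are the $\eta_p$ with $0\leq p<rn\leq N$. Thus $\Omega$ has entries in $R[y]$. Solving \eqref{eq:system} recursively for the coefficients of $Y$ shows that $Y$ also has entries in $R[y]$.

Let $\widetilde\psi$ consist of the last $r$ rows of $Y$. Its columns form a basis of $W$, and \eqref{eq:system} together with $\det Y=1$ gives $s(\widetilde\psi)=\sigma$. At $t=0$ this becomes $\sigma_0\neq0$. Since $s$ is alternating, the columns remain independent at $t=0$. They therefore span $W_0$, and $s(W_0)$ is proportional to $\sigma_0$.

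As $\sigma_0$ has weight $N-1$, the point $W_0$ is not in $C_b$. So it lies in a cell $C_a$ with $a<b$. Lemma~\ref{lem:monomial} then forces $|a|=N-1$ and $\kappa_a\neq0$.
\end{proof}

\subsection{The count}

\begin{theorem}\label{thm:degree}
For every full $b$ with $|b|\geq1$,
\begin{equation}\label{eq:recursion}
\deg\rho_b=\sum_{a\lessdot b,\ a\text{ full}}\deg\rho_a .
\end{equation}
The degree of $\rho_{r,d}$ is the number of standard Young tableaux $T$ on the rectangle with $r+1$ rows and $d-1$ columns whose entry in row $i$ and column $j$ is congruent to $j-i+1$ modulo $r$, for all $i$ and $j$.
\end{theorem}

\begin{proof}
The left side of \eqref{eq:recursion} counts the points of $C_b(\K)$ over $[\sigma]$. The right side counts the points of $\bigcup_aC_a(\Bbbk)$ over $[\sigma_0]$. By Proposition~\ref{prop:limit}, passing to the limit maps the first set to the second.

Let $W_0\in C_a(\Bbbk)$ lie in the second set. Since $[\sigma_0]$ is generic and the characteristic is zero, $\rho_a$ is \'etale at $W_0$. By Lemma~\ref{lem:etale}, so is $\rho_b$. The ring $R$ is Henselian, so $W_0$ is the limit of exactly one $W\in X_b(\K)$ over $[\sigma]$. This $W$ lies in $C_b$ because $\sigma$ has weight $N$. The map is therefore bijective, which proves \eqref{eq:recursion}.

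The only set with $|b|=0$ is $\{0,\dots,r\}$, and there $\deg\rho_b=1$. So $\deg\rho_{r,d}$ is the number of chains
\[
\{0,\dots,r\}=b^0\lessdot b^1\lessdot\dots\lessdot b^{(r+1)(d-1)}=\{d-1,\dots,d+r-1\}
\]
of full sets. Chains of arbitrary sets correspond to standard tableaux on the rectangle: $T(i,j)=n$ means that the $n$-th step raises the $i$-th largest element from $r+j-i$ to $r+j-i+1$. If $b^{n-1}$ is full, then $b^n$ is full exactly when the element being raised lies in the repeated class of $b^{n-1}$, which is the class of $n-1$. This is condition \eqref{eq:residue}.
\end{proof}

The recursion also yields real solutions, by the method used for the Schubert calculus in \cite{Sot,EG}.

\begin{corollary}\label{cor:real}
There is a set of real divisors, non-empty and open in the classical topology, over which every fiber of $\rho_{r,d}$ consists of $\deg\rho_{r,d}$ real points.
\end{corollary}

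\begin{proof}
We claim that for each $N$ there is a real vector of weight $N$ over which every $\rho_b$, with $b$ full and $|b|=N$, has $\deg\rho_b$ real preimages in $C_b$ at which it is \'etale. This is clear for $N=0$. If $\sigma$ works for $N-1$, then $\sigma+tu_N$ works for $N$ when $t\neq0$ is real and small, by Lemma~\ref{lem:etale}, the inverse function theorem and \eqref{eq:recursion}. The property is open, and a Zariski general fiber has no further points.
\end{proof}

\section{Maximal variation}

\subsection{A block Hankel determinant}
In this subsection $E=\bigoplus\O(d_i)$ is any ample bundle. To $\zeta\in H^0(E(d-2))^*$ we attach the pairing $(g,h)\mapsto\zeta(hg)$ between $H^0(E(-1))$ and $S_{d-1}$. Its matrix is
\[
H_\zeta=\big(\zeta(y^{k+l}e_i)\big),
\]
with rows indexed by the pairs $(i,k)$ with $0\leq k<d_i$, and columns by $0\leq l<d$. These $d\times d$ matrices form a vector space $\Hk\cong H^0(E(d-2))^*$. We regard an element $\tau(x,y)\in S_{d-1}\otimes H^0(E(-1))$, with $x$ the variable of the first factor, as a matrix of the transposed format. Then
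\begin{equation}\label{eq:pairing}
\tr(\tau H_\zeta)=\zeta(\tau(y,y)).
\end{equation}
The next proof extends the classical fact that the inverse of a Hankel matrix is a B\'ezoutian.

\begin{proposition}\label{prop:gradient}
The map $\rho_E$ is birationally equivalent to the gradient map of the determinant on $\P\Hk$. In particular, it is dominant if and only if the form
\[
Q_H(A,B)=\tr(H^{-1}AH^{-1}B)
\]
is non-degenerate on $\Hk$ for some, equivalently a general, invertible $H\in\Hk$.
\end{proposition}

\begin{proof}
By Serre duality, $\zeta$ is an element of $\Ext^1(E,\O(-d))$, and $H_\zeta$ is the connecting map $H^0(E(-1))\to H^1(\O(-d-1))$ of the corresponding extension. The middle term has degree zero, so it is trivial exactly when $H_\zeta$ is invertible. In that case its sections form a subspace $W\subset H^0(E)$ generating $E$. Conversely, each $W$ generating $E$ gives an extension
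\[
0\to\O(-d)\xrightarrow{\ \phi\ }W\otimes\O\xrightarrow{\ \psi\ }E\to0 .
\]
So $W\mapsto[\zeta]$ is birational. The functional $\zeta$ is the connecting map of this sequence twisted by $\O(d-2)$, so it vanishes on $S_{d-2}\cdot W$.

Put $\tau(x,y)=\psi(y)\phi(x)/(x-y)$. This lies in $S_{d-1}\otimes H^0(E(-1))$, and $\tau(y,y)=s$. For $h\in S_{d-1}$ and fixed $x$, the vector $(h(y)-h(x))\tau(x,y)$ lies in $S_{d-2}\cdot W$. Applying $\zeta$ in the variable $y$ gives
\[
\zeta\big(h(y)\tau(x,y)\big)=h(x)\,\zeta\big(\tau(x,y)\big).
\]
Thus the endomorphism $\tau H_\zeta$ of $S_{d-1}$ is multiplication by a polynomial, necessarily a constant. Hence $\tau$ is a nonzero multiple of $H_\zeta^{-1}$. By \eqref{eq:pairing}, the differential $H_{\zeta'}\mapsto\tr(H_\zeta^{-1}H_{\zeta'})$ of $\log\det$ is proportional to $s$. This proves the first assertion.

The affine gradient map of $\log\det$ is homogeneous of degree $-1$, so it is dominant exactly when its projectivization is. Its differential at $H$ is $-Q_H$.
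\end{proof}

We will also need the criterion in a dual form. Put
\[
c=d-r,\qquad w=d-1.
\]
For $a=0,1,2$ let $H_a$ be the $c\times w$ matrix of the pairing $(g,h)\mapsto\zeta(y^ahg)$ between $H^0(E(-2))$ and $S_{d-2}$. We call $(H_0,H_1,H_2)$ the {\sl triple of $\zeta$}.

\begin{definition}
An arbitrary triple $(H_0,H_1,H_2)$ of $c\times w$ matrices is \textbf{non-degenerate} if the quadratic form
\begin{equation}\label{eq:triple}
Z\longmapsto\tr(ZH_1ZH_1)-\tr(ZH_0ZH_2)
\end{equation}
on the space of $w\times c$ matrices is non-degenerate. A pair $(c,w)$ of non-negative integers is \textbf{good} if such a triple exists. Pairs with $cw=0$ are good.
\end{definition}

\begin{lemma}\label{lem:triple}
The map $\rho_E$ is dominant if and only if the triple of a general $\zeta$ is non-degenerate.
\end{lemma}

\begin{proof}
The form $Q_H$ is non-degenerate on the space of all $d\times d$ matrices. It is therefore non-degenerate on $\Hk$ exactly when it is so on the orthogonal complement. By \eqref{eq:pairing}, this complement consists of the matrices $H\tau H$ with $\tau(y,y)=0$. Such $\tau$ are the products $(x-y)Z$ with $Z\in S_{d-2}\otimes H^0(E(-2))$. Expanding,
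\[
Q_H(H\tau H,H\tau H)=\tr(\tau H\tau H)=2\tr(ZH_1ZH_1)-2\tr(ZH_0ZH_2).\qedhere
\]
\end{proof}

\subsection{Large degree}

\begin{proposition}\label{prop:large}
If $d\geq2r$, then $\rho_{r,d}$ is dominant.
\end{proposition}

\begin{proof}
Suppose first that $r$ divides $d+1$. Fill the first $r-1$ columns of the rectangle row by row, and then fill the remaining $d-r$ columns row by row. Both widths are congruent to $-1$ modulo $r$, so this tableau satisfies \eqref{eq:residue}, and Theorem~\ref{thm:degree} applies.

From now on $\alpha=(d+1)/r>2$ is not an integer. Define integers $m_i=i\alpha-\theta_i$, for $0\leq i\leq r$, by requiring
\[
\theta_i\in(0,1]\ \text{ if } 0<i\leq r/2 \text{ or } i=r,\qquad \theta_i\in[0,1)\ \text{ otherwise.}
\]
Then $m_0=0$ and $m_r=d$. Each $d_i=m_i-m_{i-1}$ equals $\lfloor\alpha\rfloor$ or $\lceil\alpha\rceil$, so $E=\bigoplus\O(d_i)$ is generic. For $i,j\geq0$ with $i+j\leq r$ we have:
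\begin{enumerate}
\item[(a)] $m_i+m_j\leq m_{i+j}$. Otherwise $\theta_i=\theta_j=0$ and $\theta_{i+j}=1$, which forces $i,j>r/2$.
\item[(b)] $m_{i+j-1}<m_i+m_j$ if $i\geq1$, because $\alpha>2$.
\item[(c)] $m_j+m_{r-j}=d$, unless $r=2j$ and $d$ is odd, in which case $\theta_j=1$ and $2m_j=d-1$. Indeed $\theta_j+\theta_{r-j}$ is an integer, and it lies strictly between $0$ and $2$ except in that case.
\end{enumerate}

Give the row $(i,k)$ the number $m_i-1-k$. Then $\Hk$ is the space of matrices which are constant along diagonals within each block of rows $[m_{i-1},m_i)$. It contains the identity matrix, at which $Q_1(A,B)=\tr(AB)$. Write $\Hk=\bigoplus\Hk_k$, where $\Hk_k$ is supported on the positions $(n,n+k)$. The form $Q_1$ pairs $\Hk_k$ only with $\Hk_{-k}$.

Fix $0\leq k<d$ and define $j$ by $m_j\leq k<m_{j+1}$. View $A\in\Hk_k$ and $B\in\Hk_{-k}$ as the functions $n\mapsto A_{n,n+k}$ and $n\mapsto B_{n+k,n}$ on the integers of $[0,d-k)$. The pairing is then the dot product. The two spaces are spanned by the indicator functions of the intervals
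\[
I_i=[m_{i-1},m_i)\cap[0,d-k)\qquad\text{and}\qquad J_i=[m_{j+i-1}-k,\ m_{j+i}-k)\cap[0,d-k)
\]
respectively. The non-empty $J_i$ are $J_1,\dots,J_{r-j}$. For $1\leq i\leq r-j$, (a) gives $m_{i-1}<m_{j+i}-k$ and (b) gives $m_{j+i-1}-k<m_i$. Hence $I_i\cap J_i\neq\emptyset$. If $i<i'$ and $h>h'$, then $I_i\cap J_h$ and $I_{i'}\cap J_{h'}$ cannot both be non-empty. So only the identity permutation contributes to the following determinant:
\begin{equation}\label{eq:intervals}
\det\big(\#(I_i\cap J_h)\big)_{1\leq i,h\leq r-j}=\prod_i\#(I_i\cap J_i)\neq0 .
\end{equation}
The pairing is thus perfect unless $I_{r-j+1}\neq\emptyset$, that is, unless $m_{r-j}<d-k$. By (c), this happens only when $r=2j$, $d=2k+1$ and $k=m_j$. If $r$ is odd or $d$ is even, then $Q_1$ is non-degenerate and we are done.

In the remaining case, take this exceptional value of $k$. Then $I_{j+1}=\{k\}$, and the radical of $Q_1$ is spanned by a single $Z\in\Hk_k$. By \eqref{eq:intervals}, $Z$ does not vanish on $I_{j+1}$. For $1\leq i\leq j$ we have
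\[
m_{j+i}-k-m_i=1+\theta_i-\theta_{j+i}>0,
\]
so $m_i\in I_{i+1}\cap J_i$. Thus \eqref{eq:intervals} also holds with $I_2,\dots,I_{j+1}$ in place of $I_1,\dots,I_j$, and $Z$ does not vanish on $I_1$ either. It follows that $(Z^2)_{0,d-1}=Z_{0,k}Z_{k,2k}\neq0$.

Let $Y\in\Hk$ be the matrix unit in position $(d-1,0)$. Then
\[
Q_{1+tY}(Z,Z)=-2t\,(Z^2)_{0,d-1}+O(t^2).
\]
Since $Q_1$ has corank one, the discriminant of $Q_{1+tY}$ has a simple zero at $t=0$. It is therefore nonzero for general $t$, and Proposition~\ref{prop:gradient} applies.
\end{proof}

\subsection{Small degree}
Let $F_0=0,\ F_1=1,\ F_2=1,\dots$ be the Fibonacci numbers. The ratios in the next lemma are those which govern semistable representations of the Kronecker quiver with three arrows and semistable Steiner bundles on $\P^2$; see Brambilla \cite{Bra} and Huizenga \cite{Hui}. The reduction in its proof is the usual reflection for this quiver. What we must check is that it respects the form \eqref{eq:triple}.

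\begin{lemma}\label{lem:good}
Let $w\geq c\geq1$. The pair $(c,w)$ is good if and only if $w/c<(3+\sqrt5)/2$ or $w/c=F_{2j+2}/F_{2j}$ for some $j\geq1$.
\end{lemma}

\begin{proof}
The substitution
\[
K_1=H_1,\qquad K_2=(H_0-H_2)/2,\qquad K_3=\sqrt{-1}\,(H_0+H_2)/2
\]
turns \eqref{eq:triple} into $\sum_a\tr(K_aZK_aZ)$. Transposition shows that $(c,w)$ is good if and only if $(w,c)$ is.

Stack the $K_a$ into a map $K:\C^w\to(\C^c)^3$. If $K$ is not injective, any $Z$ with image in $\ker K$ lies in the radical. So $(c,w)$ is not good when $w>3c$.

If $w\leq3c$, a general $K$ is injective, with image $U$ say. Our form is then the restriction of the non-degenerate form $\sum_a\tr(T_a^2)$, on triples of $c\times c$ matrices, to the subspace $\Hom(\C^c,U)$. The orthogonal complement of this subspace is $\{(T_a):\sum T_aK_a=0\}$. Transposing each $T_a$ is an isometry which carries the complement to $\Hom(\C^c,U^\perp)$, where $U^\perp$ is taken with respect to the dot product. Hence $(c,w)$ is good if and only if $(c,3c-w)$ is.

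If $w<2c$, put $d=w+1$ and $r=w-c+1$. Then $d\geq2r$, so $(c,w)$ is good by Proposition~\ref{prop:large} and Lemma~\ref{lem:triple}.

As long as $0<2c\leq w\leq3c$, replace $(c,w)$ by $(3c-w,c)$. This does not affect goodness, keeps $w\geq c$, lowers $c+w$, and changes the ratio $z=w/c$ to $1/(3-z)$. The ratio stays on the same side of the fixed point $z_0=(3+\sqrt5)/2$. If $z<z_0$, the process ends with $w<2c$, at a good pair. If $z>z_0$, it ends with $w>3c$, at a pair which is good only if $c=0$. The ratios leading to $c=0$ are $3,\ 8/3,\ 21/8,\dots$, which are the $F_{2j+2}/F_{2j}$ because $F_{2j+2}=3F_{2j}-F_{2j-2}$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $E$ be generic with $r<d<2r$. The triples $(H_0g,H_1g,H_2g)$, where $(H_0,H_1,H_2)$ is the triple of some $\zeta$ and $g\in\GL_w$, are dense among all triples of $c\times w$ matrices.
\end{lemma}

\begin{proof}
Here $E=\O(2)^c\oplus\O(1)^{r-c}$ and $w\geq2c$. Thus $H_a=(\zeta_{i,l+a})_{1\leq i\leq c,\ 0\leq l<w}$ for arbitrary numbers $\zeta_{i,n}$. Take $\zeta_{i,n}=1$ if $n=2i$ and $\zeta_{i,n}=0$ otherwise. Then the $2c$ rows of $H_1$ and $H_2$ are distinct unit vectors. We show that $(\zeta,g)\mapsto(H_ag)$ is a submersion at $(\zeta,1)$.

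A covector annihilating the image of the differential is a triple $(Z_0,Z_1,Z_2)$ of $w\times c$ matrices. Put $z_a(y)=(1,y,\dots,y^{w-1})Z_a$. Varying $g$ gives $\sum Z_aH_a=0$, and varying $\zeta$ gives $z_0+yz_1+y^2z_2=0$. Therefore
\[
z_1(H_1-yH_0)+z_2(H_2-y^2H_0)=0 .
\]
The $2c$ rows of the two matrices in parentheses are independent at $y=0$, hence over $\C(y)$. So $z_1=z_2=0$, and then $z_0=0$.
\end{proof}

\begin{theorem}\label{thm:golden}
Let $d\geq r\geq2$. The map $\rho_{r,d}$ is dominant if and only if
\[
\frac{d-1}{r-1}>\frac{1+\sqrt5}{2}\qquad\text{or}\qquad\frac{d-1}{r-1}=\frac{F_{2j+2}}{F_{2j+1}}\ \text{ for some } j\geq0 .
\]
\end{theorem}

\begin{proof}
If $d\geq2r$, the inequality holds and Proposition~\ref{prop:large} applies. If $d=r$, we are in the case $j=0$, and $\rho_{r,d}$ is dominant by Lemma~\ref{lem:triple} because $c=0$.

Suppose $r<d<2r$. Non-degeneracy of a triple is an open condition, and it is unchanged by right multiplication by $\GL_w$. By Lemmas~\ref{lem:triple} and~\ref{lem:dense}, $\rho_{r,d}$ is dominant exactly when $(c,w)$ is good. With $z=w/c$ we have $(d-1)/(r-1)=z/(z-1)$. This decreasing function of $z$ sends $(3+\sqrt5)/2$ to $(1+\sqrt5)/2$, and $F_{2j+2}/F_{2j}$ to $F_{2j+2}/F_{2j+1}$. Now apply Lemma~\ref{lem:good}.
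\end{proof}

\section{Questions and Code}

The recursion \eqref{eq:recursion} gives the following values of $\deg\rho_{r,d}$.
\[
\begin{array}{c|ccccc}
d-r&0&1&2&3&4\\\hline
r=2&1&1&2&6&22\\
r=3&1&1&3&12&55\\
r=4&1&0&1&13&122
\end{array}
\]

\begin{remark}
For $r=1$, condition \eqref{eq:residue} is empty and we recover (I). For $r=2$ it defines the {\sl chess tableaux} of Chow, Eriksson and Fan \cite{CEF}, who proved that those of shape $3\times n$ are equinumerous with the Baxter permutations of $n-1$ letters. This agrees with the values $2,6,22,92,422$ reported in \cite{DDP}. Tableaux with prescribed residues to a general modulus are studied in \cite{LD}.
\end{remark}

\subsection{Questions}

\begin{question}
What is $\deg\rho_E$ when $E$ is not generic, and when is it zero?
\end{question}

\begin{remark}
Our count rests on \eqref{eq:generic}, which fails for such $E$. Lemma~\ref{lem:triple} still applies, and for $r\geq3$ it shows that dominance forces
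\[
(r-1)(d_i-1)\leq2(d-r)\qquad\text{for all } i.
\]
Indeed, the rows of $H_0,H_1,H_2$ belonging to the $i$-th summand span a space of dimension at most $d_i+1$. So all three matrices send some $U\subset\C^w$ of codimension $d_i+1$ into some $U'\subset\C^c$ of codimension $d_i-1$. The operator $Z\mapsto2H_1ZH_1-H_0ZH_2-H_2ZH_0$ associated with \eqref{eq:triple} maps $\{Z:ZU'\subset U\}$ to $\{Y:YU\subset U'\}$. If it is injective, comparing dimensions gives $c(d_i+1)\geq w(d_i-1)$, which is the stated inequality.
\end{remark}

\begin{question}
Theorems~\ref{thm:degree} and~\ref{thm:golden} together determine which rectangles with $r+1$ rows carry a standard tableau satisfying \eqref{eq:residue}. Can the golden ratio be obtained directly from the tableaux?
\end{question}

\begin{question}
What is the monodromy group of $\rho_{r,d}$?
\end{question}

\subsection{Code}
This Python function evaluates $\deg\rho_{r,d}$ by means of \eqref{eq:recursion}. None of the proofs depends on it.

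{\small
\begin{verbatim}
from collections import Counter

def degree(r, d):
    level = Counter({frozenset(range(r + 1)): 1})
    for n in range((r + 1) * (d - 1)):
        new = Counter()
        for a, count in level.items():
            for p in a:
                if (p - n) % r == 0 and p + 1 not in a and p + 1 < d + r:
                    new[(a - {p}) | {p + 1}] += count
        level = new
    return sum(level.values())
\end{verbatim}
}

\end{document}
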